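\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{myrule}{Rule}

\newcommand{\alg}{\textsc{TwoSweeps}}

\title{A $(2\beta+1)$-Approximation Algorithm for the Traveling\\
Salesman Problem with Relaxed Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\beta$-TSP, the edge weights of a complete graph satisfy
$c(uw)\le\beta(c(uv)+c(vw))$ for a parameter $\beta\ge1$. We give a deterministic
polynomial time $(2\beta+1)$-approximation algorithm for this problem and for its
path version with prescribed ends. The ratio improves on the bounds
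$3\beta/4+3\beta^2/4$ of M\"omke and $4\beta$ of Bender and Chekuri for all
$\beta\ge2.26$. The main step converts an arbitrary ordering of the vertices into
a Hamiltonian path. Its weight is at most $\beta+1/2$ times the total weight of
the lightest edges from each vertex to an earlier and to a later vertex.
\end{abstract}

\section{Introduction}

The traveling salesman problem (TSP) asks for a Hamiltonian tour of minimum weight
in a complete graph. How well it can be approximated depends on what it costs to
skip a vertex. In a metric, skipping is free, so any closed walk through all
vertices yields a tour of no larger weight. Both the $1.5$-approximation algorithm
of Christofides \cite{Chr76} and its slight improvement by Karlin, Klein, and Oveis
Gharan \cite{KKO21} rest on this fact.

We study the case in which skipping a vertex costs a factor $\beta\ge1$. An instance
of $\beta$-TSP is a complete graph $G=(V,E)$ with weights
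$c\colon E\to\mathbb{Q}_{\ge0}$ such that
\[
  c(uw)\le\beta\,(c(uv)+c(vw))\qquad\text{for all distinct }u,v,w\in V.
\]
Skipping two consecutive vertices may now cost a factor $\beta^2$, and most known
ratios are accordingly quadratic. Andreae and Bandelt \cite{AB95} achieved
$(3\beta^2+\beta)/2$, Andreae \cite{And01} achieved $\beta^2+\beta$, and
B\"ockenhauer et al.~\cite{BHKSU02} achieved $3\beta^2/2$. M\"omke \cite{Mom15}
improved on all three with the ratio $3\beta/4+3\beta^2/4$, and he conjectured that
$1.5\beta$ is attainable. For the complementary range $\beta<1$, see the recent work
of Liu, Spalding-Jamieson, and Zheng \cite{LSZ26}.

A linear ratio, $4\beta$, is due to Bender and Chekuri \cite{BC00}. They compute a
$2$-vertex-connected spanning subgraph and then a Hamiltonian tour in its square,
which exists by Fleischner's theorem \cite{Fle74}. They lose one factor of two in
finding the subgraph, and another because the tour may use each of its edges twice.

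\subsection{Results and Overview of Techniques}

We remove the second of these factors from the leading term.

\begin{theorem}\label{thm:main}
For every $\beta\ge1$, $\beta$-TSP has a deterministic polynomial time
$(2\beta+1)$-approximation algorithm. The computed tour weighs at most $2\beta+1$
times as much as any $2$-vertex-connected spanning subgraph of $G$. The ratio
$2\beta+1$ is also attained for the minimum-weight Hamiltonian path between two given
vertices.
\end{theorem}

This ratio is below $4\beta$ for all $\beta\ge1$, and below $3\beta/4+3\beta^2/4$ for
all $\beta>(5+\sqrt{73})/6\approx2.257$. For instance, at $\beta=4$ the bound drops
from $15$ to $9$. The theorem does not settle M\"omke's conjecture.

Our starting point is the directed relaxation of $2$-vertex-connectivity used by
Khuller and Raghavachari \cite{KR96}. From its solution we keep only a directed
$s$--$t$ numbering \cite{CR94}, which is an ordering of the vertices. The lightest
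edges from each vertex to an earlier and to a later vertex then have total weight at
most twice the optimum.

Next we sweep through the ordering, deleting and doubling edges to correct the
parities of the degrees. Each vertex takes responsibility for at most two edges, which
are made consecutive in an Eulerian trail. This ensures that no two consecutive visits
are skipped. We borrow this device from the proofs of Fleischner's theorem by
Georgakopoulos \cite{Geo09} and by Alstrup et al.~\cite{AGRT18}.

The new part is the way in which doubled edges are paid for. We sweep once in each
direction. The weight of an edge that is doubled in one sweep is either covered by
unused edges, or counted twice in our budget, or else the edge avoids the factor $\beta$
in the other sweep. To arrange the last case, certain vertices correct their parity on
the edge to their \emph{farthest} neighbor within a specified set. The nearer neighbors
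in this set can then decide whether to use their edges when the sweep reaches them.

\section{Preliminaries}

Throughout, $|V|\ge3$, and $s,t$ are distinct vertices. The other vertices are
\emph{inner}. For a graph, a digraph, or an edge set $F$, the total weight is denoted
by $c(F)$.

An \emph{$s$--$t$ ordering} $\sigma$ is a linear order $<$ on $V$ with first vertex
$s$ and last vertex $t$. Given $\sigma$, each vertex $v\ne s$ has an \emph{in-side}
$v^-$ and each vertex $v\ne t$ has an \emph{out-side} $v^+$. We regard an edge $uv$
with $u<v$ as joining the sides $u^+$ and $v^-$. In this way $E$ is also the edge set
of a bipartite graph on the sides, in which no side is isolated. Let
\[
  \kappa(\sigma)=\sum_{\text{sides }S}\min\{c(e): e\text{ is incident to }S\}.
\]
Reversing $\sigma$ exchanges in-sides with out-sides. It changes neither the bipartite
graph nor $\kappa$.

A \emph{fan} of an inner vertex $v$ in a digraph consists of a directed $v$--$s$ path
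and a directed $v$--$t$ path that share only $v$. We use two known results.

\begin{theorem}[Frank, Tardos \cite{FT89}]\label{thm:FT}
Given a digraph with non-negative arc weights, a vertex $r$, and an integer $k$, one can
find in polynomial time a minimum-weight spanning subdigraph that has $k$ internally
vertex-disjoint paths from every other vertex to $r$, if one exists.
\end{theorem}

\begin{lemma}[see Cheriyan, Reif \cite{CR94}]\label{lem:number}
Let $D$ be a digraph in which every inner vertex has a fan. One can find in polynomial
time an $s$--$t$ ordering in which every inner vertex has an arc of $D$ to an earlier
vertex and an arc of $D$ to a later vertex.
\end{lemma}

\begin{proof}
We include an argument for completeness. It proceeds by induction on the number of inner
vertices, and there is nothing to prove if this number is zero. Among the inner vertices
with an arc to $s$, choose $v$ with maximum distance to $t$ in $D-s$.

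Every inner vertex $u\ne v$ can reach $t$ in $D-s-v$. Suppose not. Then the $u$--$t$ path
in a fan of $u$ contains $v$, so its $u$--$s$ path avoids $v$. Let $w$ be the vertex
before $s$ on the latter path. Every $w$--$t$ path in $D-s$ must contain $v$, so $w$ is
farther from $t$ than $v$ is. This contradicts the choice of $v$.

Now merge $v$ into $s$. For a remaining inner vertex $u$, no vertex $z\neq u$ meets all
paths from $u$ to $\{s,t\}$. We have just shown this for $z=s$, and for other $z$ it
follows from the old fan of $u$. By Menger's theorem, $u$ still has a fan. Order the
smaller digraph by induction and insert $v$ directly after $s$. The vertex $v$ has an arc
to $s$, and the $v$--$t$ path of its fan starts with an arc to a later vertex.
\end{proof}

Together they provide the ordering with which our algorithm starts.

\begin{lemma}\label{lem:order}
Given $s$ and $t$, one can find in polynomial time an $s$--$t$ ordering $\sigma$ with the
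following properties.
\begin{enumerate}
\item[(a)] $\kappa(\sigma)\le2c(P)$ for every Hamiltonian $s$--$t$ path $P$.
\item[(b)] If $st$ is a lightest edge of $G$, then $\kappa(\sigma)\le2c(F)-2c(st)$ for
every $2$-vertex-connected spanning subgraph $F$ of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every inner vertex $v$ and every $w\ne v$, create an arc $(v,w)$ of weight $c(vw)$.
Add a vertex $r$ and arcs $(s,t),(t,s),(s,r),(t,r)$ of weight zero. Theorem~\ref{thm:FT}
with $k=2$ yields a minimum-weight set $D$ of arcs leaving inner vertices such that every
inner vertex has a fan. Let $\sigma$ be the ordering given by Lemma~\ref{lem:number}, and
let $\mu_s,\mu_t$ be the minimum edge weights at $s$ and at $t$. Then
$\kappa(\sigma)\le c(D)+\mu_s+\mu_t$.

Direct each edge of $P$, or of $F$, both ways and delete the arcs leaving $s$ and $t$.
Every inner vertex has a fan in the resulting digraph. Hence
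$c(D)\le2c(P)-\mu_s-\mu_t$ and $c(D)\le2c(F)-2\mu_s-2\mu_t$, which gives both statements.
\end{proof}

\section{The Algorithm \alg}

Theorem~\ref{thm:main} will follow from a statement about arbitrary orderings.

\begin{theorem}\label{thm:round}
Given an instance of $\beta$-TSP and an $s$--$t$ ordering $\sigma$, one can find in
polynomial time a Hamiltonian $s$--$t$ path of weight at most
$(\beta+1/2)\,\kappa(\sigma)$.
\end{theorem}

We first describe the object that a sweep produces.

\begin{definition}[Plan]\label{def:plan}
A \emph{plan} for $\sigma$ gives each edge $e$ a multiplicity $x_e\in\{0,1,2\}$. The edge
is \emph{used} if $x_e\geq1$, \emph{single} if $x_e=1$, and \emph{double} if $x_e=2$. In
addition, each side \emph{holds} at most one used edge incident to it. We require the
following.
\begin{enumerate}
\item[(P1)] Counted with multiplicities, the degrees of $s$ and $t$ are odd and the degrees
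of inner vertices are even.
\item[(P2)] A single edge is held by at least one of its two sides, and a double edge is
held by both.
\item[(P3)] Every in-side has a used edge. If it has a double edge, it has no other used
edge.
\item[(P4)] An out-side that holds a single edge has no other used edge.
\end{enumerate}
The \emph{price} of an edge $e$ is $c(e)$ if $e$ is single and held by both its sides, and
$\beta x_ec(e)$ otherwise. The price of the plan is the sum of the prices of all edges.
\end{definition}

\begin{lemma}\label{lem:plan}
Given a plan, one can find in polynomial time a Hamiltonian $s$--$t$ path whose weight is
at most the price of the plan.
\end{lemma}

\begin{proof}
Take $x_e$ copies of each edge $e$. For a double edge, let each end hold a different copy.
Add a vertex $s_0$ before $s$ and a vertex $t_0$ after $t$. Add single edges $s_0s$ and
$tt_0$, held by new sides $s^-$ and $t^+$, respectively. Now all vertices of $V$ have even
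degree, and their sides satisfy (P3) and (P4).

If a vertex holds two copies, we \emph{split} it into two nodes. One node receives these two
copies. The other receives all remaining copies and is discarded if there are none. Each
vertex that is not split forms one node. In the resulting multigraph $H$, only $s_0$ and
$t_0$ have odd degree.

To see that $H$ is connected, it suffices to show that every node of every $v\in V$ is
connected to a node of an earlier vertex. First suppose that $v$ has no double edge. If $v$
is not split, the assertion follows from (P3). If it is split, then by (P4) its only edge to
a later vertex is the one held by $v^+$. So each node of $v$ has an edge to an earlier vertex.

Now suppose that $v$ has a double edge. Each side has at most one double edge, so $v$ lies on
a maximal path $v_0<v_1<\dots<v_k$ of double edges, with $k\ge1$. By (P3) and parity, $v_k^+$
has an even number of single edges. By (P4) it holds none of them, so $v_k$ is not split. For
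$i<k$, each node of $v_i$ has a copy of $v_iv_{i+1}$. Thus all nodes of $v_0,\dots,v_k$ are
connected to $v_k$. By (P3), one of them has an edge to a vertex before $v_0$, as required.

Take an Eulerian trail of $H$ from $s_0$ to $t_0$. For each $v\in V$, some visit to $v$ is
incident to all copies held by $v$. Keep one such visit and skip the others. Since $s$ holds
$s_0s$ and $t$ holds $tt_0$, the kept visits form a Hamiltonian $s$--$t$ path. Every copy is
held by one of its ends, so no two consecutive visits are skipped. Each edge of the path is
therefore an edge of the trail or replaces two consecutive edges of the trail. In the latter
case it weighs at most $\beta$ times their sum. A single edge held by both its sides is never
replaced.
\end{proof}

To construct plans, we partition the sides into small trees of the bipartite graph. By a
\emph{leaf at} a side $A$ we mean a side that is joined to $A$ and has no other edge in any of
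these trees.

\begin{definition}[Legs]\label{def:legs}
Let $S$ be a side.
\begin{itemize}
\item A \emph{short leg at $S$} consists of a side $A$, the edge $\ell=AS$, and one or more
leaves at $A$ whose edges weigh at least $c(\ell)$. We fix one of these leaf edges and call it
$b$. The side $A$ is both the \emph{center} and the \emph{top} of the leg, and $\ell$ is its
\emph{link}.
\item A \emph{long leg at $S$} consists of a side $A'$, the edge $m=A'S$, and a short leg at
$A'$ whose link $\ell$ satisfies $c(m)\le c(\ell)$. Its top is $A'$ and its link is $m$. Its
center $A$ and its edge $b$ are those of the short leg.
\end{itemize}
The link belongs to the leg, but the side $S$ does not.
\end{definition}

\begin{definition}[Pieces]\label{def:pieces}
There are three kinds of \emph{pieces}.
\begin{itemize}
\item A \emph{double star} consists of two \emph{centers} joined by a \emph{central edge}, with
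any number of leaves at each center. It is \emph{proper} if both centers have leaves.
\item A \emph{spider} consists of a \emph{root}, any number of leaves at the root, and at least
two legs at the root.
\item A \emph{tail} is a long leg at a center that belongs to another piece. This may be a
center of a double star or of a leg.
\end{itemize}
The \emph{budget} of a piece is the total weight of its edges, where the central edge of an
improper double star counts twice.
\end{definition}

We number the legs of a spider $L_1,L_2,\dots$ so that, among their tops, that of $L_1$ is
farthest from the root in the ordering. Thus the top of $L_1$ is the last top if the root is an
out-side, and the first top if the root is an in-side. We use the same numbering for $\sigma$
and for its reverse.

Given a partition of the sides into edge-disjoint pieces, a \emph{sweep} visits the vertices in
order and treats $v^-$ before $v^+$. It ignores all edges outside the pieces. Each out-side $v^+$
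has one \emph{pivot} edge. The pivot is \emph{odd} or \emph{even} according to the parity that its
multiplicity must have for (P1) to hold at $v$. Every edge that is not a pivot is declared odd or
even by the rules below. Sides hold edges only where the rules say so.

\begin{myrule}[Multiplicities]\label{rule:mult}
Odd edges are single. Even edges are unused, with one exception: an in-side all of whose edges are
even doubles its \emph{reserve} edge. This edge is then held by both its sides.
\end{myrule}

\begin{myrule}[Leaves]\label{rule:leaf}
A leaf holds its edge whenever this edge is used. If the leaf is an out-side, the edge is its pivot.
If the leaf is an in-side, the edge is its reserve, and the edge is declared odd unless it is the
pivot of its other side.
\end{myrule}

\begin{myrule}[Double stars]\label{rule:star}
The center that is an out-side has the central edge as its pivot. The center that is an in-side holds
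the central edge if it is odd. Its reserve is its lightest edge within the double star.
\end{myrule}

\begin{myrule}[Legs]\label{rule:leg}
A leg whose top is an in-side is in one of the following two modes.
\begin{description}
\item[Forced.] The parity of the link is prescribed from outside the leg. The top holds the link if it
is odd, and the link is its reserve. In a long leg, moreover, $\ell$ is declared even and $b$ is the
pivot of $A$.
\item[Free.] In a short leg, if some leaf edge is odd, then the link is declared even, and the top holds
$b$ provided that $b$ is odd. In a long leg, $\ell$ is the pivot of $A$; if $\ell$ is odd, then the link
is declared even and the top holds $\ell$. In all remaining cases the link is declared odd and the top
holds it.
\end{description}
A leg whose top is an out-side is in one of the following two modes.
\begin{description}
\item[Active.] The link is the pivot of the top. In a long leg, moreover, $\ell$ is declared odd and $A$
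holds it.
\item[Silent.] The link is declared even. In a short leg, $b$ is the pivot of the top. In a long leg,
$\ell$ is the pivot of the top and the reserve of $A$; the top holds $\ell$ if $\ell$ is odd, and $A$
holds $b$ if $b$ is odd.
\end{description}
The short leg contained in a long leg has no mode of its own.
\end{myrule}

\begin{myrule}[Spiders]\label{rule:spider}
If the root is an out-side, its pivot is the link of $L_1$. The leg $L_1$ is forced and all other legs are
free.

If the root is an in-side, then $L_1$ is active if it is short and silent if it is long. The leg $L_2$ is
active if the link of $L_1$ is even, and silent otherwise. All further legs are silent. At most one link is
odd, and if there is one, the root holds it. The reserve of the root is the link of $L_2$.
\end{myrule}

\begin{myrule}[Tails]\label{rule:tail}
A tail at an out-side is forced, and its link is declared odd. A tail at an in-side is silent.
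\end{myrule}

\begin{algorithm}[ht]
\TitleOfAlgo{\alg}
\SetAlgoNoLine
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{An instance of $\beta$-TSP and an $s$--$t$ ordering $\sigma$.}
\Output{A Hamiltonian $s$--$t$ path.}
Partition the sides into pieces as in Claim~\ref{claim:pieces}\;
\For{$\sigma$ and its reverse}{
  Compute a plan by a sweep with Rules \ref{rule:mult}--\ref{rule:tail}\;
  Convert the plan into a Hamiltonian path by Lemma~\ref{lem:plan}\;
}
Return the lighter of the two paths.
\end{algorithm}

\subsection{Proof of Theorems~\ref{thm:round} and~\ref{thm:main}}

We verify in turn that the partition exists, that each sweep produces a plan, and that the two plans are cheap
on average.

\begin{claim}\label{claim:pieces}
The sides can be partitioned in polynomial time into edge-disjoint pieces whose budgets sum to at most
$\kappa(\sigma)$.
\end{claim}

\begin{proof}
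Let each side choose its lightest edge, breaking ties by a fixed order on $E$. As in a round of Bor\r{u}vka's
algorithm, the chosen edges form a forest on the sides. Each of its trees has one more side than it has edges,
so it contains exactly one \emph{mutual} edge, chosen by both its sides. The value $\kappa(\sigma)$ is the weight
of the forest with the mutual edges counted twice. It thus suffices to build the pieces from edges of the forest
so that the central edge of every improper double star is mutual.

Consider one tree, with mutual edge $d=RR'$. Root the two components left by removing $d$ at $R$ and $R'$. Every
side other than $R,R'$ has chosen the edge to its parent, so this edge weighs no more than the edges to its
children. Likewise, $d$ weighs no more than any edge at $R$ or $R'$.

We process the sides other than $R,R'$ from the bottom up. A processed side is either \emph{closed}, in which case
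we delete the edge to its parent, or it becomes a leaf or the top of a leg at its parent. When we reach a side $S$,
its remaining children therefore give leaves and legs at $S$. Exactly one of the following cases applies.
\begin{enumerate}
\item[(1)] There are at least two legs. Close $S$ as the root of a spider.
\item[(2)] There is exactly one leg, it is short, and there is at least one leaf. Close $S$. We obtain a proper
double star whose centers are $S$ and the center of the leg.
\item[(3)] There is exactly one leg, it is long, and there is no leaf. Close $S$. We obtain a proper double star
whose centers are the sides $A,A'$ of the leg, with $S$ as a leaf at $A'$.
\item[(4)] There are no children. Then $S$ becomes a leaf.
\item[(5)] There is exactly one leg, it is short, and there is no leaf. Then $S$ becomes the top of a long leg.
\item[(6)] There is at least one leaf, no short leg, and at most one long leg. Then $S$ and its leaves become a short
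leg. The long leg, if present, becomes a tail at $S$.
\end{enumerate}
The weight conditions of Definition~\ref{def:legs} hold by the previous paragraph. A side that receives a tail remains
a center in all later steps.

It remains to treat $R$ and $R'$. If each falls under one of the cases (1)--(3), we close both and delete $d$. Otherwise
we may assume that $R'$ falls under (4)--(6). We make $R'$ a child of $R$ and process $R'$. If $R$, with this additional
child, falls under (1)--(3), we close it. If not, $R$ falls under (5) or (6), and there are two possibilities.

If $R'$ is a leaf or the top of a short leg, we form a double star with central edge $d$. A long leg at $R$, if present,
becomes a tail. This double star may be improper, which is allowed because $d$ is mutual.

If $R'$ is the top of a long leg, then $R$ has at least one leaf and no further leg. So $R$ and its leaves form a short leg
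at $R'$. Together with the short leg already at $R'$, we obtain a spider with root $R'$.
\end{proof}

\begin{claim}\label{claim:valid}
Each sweep is well defined and produces a plan.
\end{claim}

\begin{proof}
We first check that the parity of each pivot is known by the time the sweep reaches the in-side of that edge. The parity of
the pivot of $v^+$ depends on the edges at $v^-$, which have already been treated, and on the other edges at $v^+$. Unless
$v^+$ is the root of a spider, the parities of these other edges are fixed when the sweep reaches $v^+$. If $v^+$ is a root,
the parities of the links of its free legs are decided at the tops of these legs. All these tops precede the top of $L_1$,
which is the in-side of the pivot.

The only mode not fixed in advance is that of $L_2$ when the root is an in-side. In this case the top of $L_1$ precedes the
top of $L_2$, so the mode is known when the latter is reached. The only sides of $L_2$ that can precede its top are the leaves
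of a long leg, and their pivots do not depend on the mode. Hence the sweep is well defined.

The pivots ensure (P1) at every vertex but the last. At the last vertex it follows because the sum of all degrees is even.

For (P3), consider an in-side with no odd edge. It is not the top of a free leg or of a tail, nor the center of an active long
leg, since these always have an odd edge. In every other case the rules give it a reserve, and this reserve is the pivot of its
out-side. For the root of a spider this holds because the link of $L_1$ is even, so that $L_2$ is active. Thus
Rule~\ref{rule:mult} applies and gives (P3).

An out-side holds no edge other than its pivot. An in-side holds at most one odd edge, and it holds a double edge only if it has
no odd edge. So every side holds at most one edge.

For (P2), only the odd edges need to be checked. An odd leaf edge is held by its leaf. An odd central edge, and an odd link of a
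spider's leg or of a tail, is held by its in-side. The edge $\ell$ of a long leg is even in the forced mode. In each of the other
three modes, Rule~\ref{rule:leg} names a side that holds it when it is odd.

Finally, an out-side holds a single edge only if it is a leaf or the top of a silent long leg. A leaf has no other edge. The only
other edge of such a top is its link, which is even and not a pivot, and hence unused. This proves (P4).
\end{proof}

\begin{claim}\label{claim:price}
For each piece, the prices of its edges, summed over both sweeps, are at most $2\beta+1$ times its budget.
\end{claim}

\begin{proof}
Consider a double star in one sweep, and let $W$ be the center that is an in-side. Only the reserve of $W$ can be doubled, and
then all other edges at $W$ are unused. If $W$ has a leaf, one of these unused edges lies in the double star and weighs at least
as much as the reserve. If $W$ has no leaf, the reserve is the central edge and counts twice in the budget. Either way, the price
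in this sweep is at most $\beta$ times the budget.

In a spider or a tail, a leaf edge other than the edge $b$ of a leg is never doubled. Its two prices sum to at most $2\beta$ times
its weight. It remains to consider the edges $b,\ell$ of each short leg and $b,\ell,m$ of each long leg. We use the same letters for
their weights, so that $m\le\ell\le b$. The following table bounds their total price in one sweep.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cc|cc}
 & \text{forced} & \text{free} & \text{active} & \text{silent}\\\hline
\text{short} & \beta(b+\ell) & \max\{b,\beta\ell\} & \beta(b+2\ell) & 2\beta b\\
\text{long} & 2\beta(b+m) & \beta(b+\ell) & \beta(b+\ell+2m) & \max\{b+\beta\ell,\,2\beta\ell\}
\end{array}
\]

We justify the first row. In the forced mode, $b$ is never doubled, and $\ell$ is doubled only if $b$ is unused. In the free mode,
neither edge is doubled and at most one is used. If it is $b$, then it is held by both its sides and its price is just $b$. In the
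active mode $b$ is single, and in the silent mode $\ell$ is unused.

Now consider the second row. In the forced mode, $\ell$ is unused. In the free mode, $b$ and exactly one of $\ell,m$ are single, and the
third edge is unused. In the active mode, $b$ and $\ell$ are single. In the silent mode, $m$ is unused, $b$ is unused or single and held
by both its sides, and $\ell$ is doubled only if $b$ is unused.

The top of a leg is an in-side in one sweep and an out-side in the other. By Rules~\ref{rule:spider} and~\ref{rule:tail}, there are four
cases.

\emph{A short leg $L_1$} is forced in one sweep and active in the other. When it is active, its link is not the reserve of the root and so
is not doubled. The total is therefore at most $2\beta(b+\ell)$.

\emph{A short leg $L_i$ with $i\ge2$} is free in one sweep, and active or silent in the other. The total is at most the largest of
\[
  (2\beta+1)b,\qquad (\beta+1)b+2\beta\ell,\qquad 2\beta b+\beta\ell,\qquad \beta b+3\beta\ell .
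\]
Since $\ell\le b$, each of these is at most $(2\beta+1)(b+\ell)$.

\emph{A long leg $L_1$, or a tail,} is forced in one sweep and silent in the other. The total is at most
\[
  2\beta(b+m)+b+2\beta\ell\le(2\beta+1)(b+\ell+m).
\]

\emph{A long leg $L_i$ with $i\ge2$} is free in one sweep, and active or silent in the other. Since $\ell\le b$, the bound for the silent mode
does not exceed the bound for the active mode. The total is at most $2\beta(b+\ell+m)$.
\end{proof}

By Claims~\ref{claim:pieces}--\ref{claim:price}, the sweeps produce two plans whose prices sum to at most $(2\beta+1)\kappa(\sigma)$.
Lemma~\ref{lem:plan} turns each into a Hamiltonian path with ends $s$ and $t$. The lighter one weighs at most $(\beta+1/2)\kappa(\sigma)$. A sweep
treats each side once, so \alg{} runs in polynomial time. This proves Theorem~\ref{thm:round}.

To prove Theorem~\ref{thm:main}, run \alg{} on the ordering from Lemma~\ref{lem:order}. For given $s$ and $t$, part (a) of that lemma yields the
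ratio $2\beta+1$ for paths. For tours, choose $st$ to be a lightest edge of $G$ and add it to the computed path. By part (b), for every
$2$-vertex-connected spanning subgraph $F$ the resulting tour weighs at most
\[
  (\beta+1/2)\bigl(2c(F)-2c(st)\bigr)+c(st)\le(2\beta+1)\,c(F).
\]
An optimal tour is such a subgraph. \qed

\section{Conclusion}

We have lowered the coefficient of $\beta$ in the approximation ratio for $\beta$-TSP from $4$ to $2$, at the cost of an additive $1$. The algorithm
does not need to know $\beta$. For $\beta<(5+\sqrt{73})/6$ the ratio of \cite{Mom15} is still smaller than ours, and we have neither proved nor
refuted the conjectured ratio $1.5\beta$.

The coefficient of $\beta$ in Theorem~\ref{thm:round} cannot be improved. To see this, take $n$ vertices, give weight $1$ to all edges that meet
$\{s,t\}$, and give weight $2\beta$ to all other edges. This is an instance of $\beta$-TSP. Every $s$--$t$ ordering has $\kappa(\sigma)=2n-2$, while
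every Hamiltonian $s$--$t$ path weighs $2+2\beta(n-3)$. A leading term below $2\beta$ along these lines would therefore need either an ordering with a
better bound on $\kappa(\sigma)$, or an analysis that uses more about the optimal tour than this one bound.

\end{document}
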